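\documentclass[preprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}
\title{2-, 3- and 4-Line Recursion for the Tree Amplitudes of the Constructive Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that ordinary two-line (BCFW) shifts determine every spin state of every Standard Model tree amplitude that has a massless particle or at least four particles with spin. This includes amplitudes made only of massive quarks, or only of $W$ and $Z$ bosons with any polarizations, where earlier general constructions shift three to five lines or all lines. One shift of two massive particles gives only a few spin states. Different pairs select different spin axes, however, and at most seven shifts among four particles fix the remaining states by interpolation. All other amplitudes with spin follow from three-line shifts. For five or more Higgs bosons and nothing else, four lines are sufficient and necessary. We apply the result to top decay, Higgs decay to six neutrinos and same-sign $W$ scattering.
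\end{abstract}

\maketitle

The tree amplitudes of the Standard Model (SM) are normally obtained from its Lagrangian by summing Feynman diagrams. A constructive theory starts instead from the on-shell three-point amplitudes and builds larger amplitudes from smaller ones. For gluons this is achieved by the recursion of Britto, Cachazo, Feng and Witten (BCFW)~\cite{BCFW}, in which two momenta are shifted into the complex domain. The number of shifted lines matters, because the recursion has a term for every channel that separates them.

The spin-spinors of Arkani-Hamed, Huang and Huang~\cite{AHH} carry the constructive language over to massive particles, and the SM three-point amplitudes were written with them in Ref.~\cite{CF}. Christensen, Field, Moore and Pinto~\cite{CFMP} joined these vertices to obtain three-body decays and $h\to4\nu$. They agreed with Feynman diagrams whenever all momenta could be removed from the numerator. They also observed that this is impossible for $h\to6\nu$, and identified a suitable complex shift as the missing ingredient.

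Much is now known about such shifts. Shifts of all lines construct renormalizable massive amplitudes with five or more legs~\cite{CEK}. The all-line transverse shift also reaches the electroweak four-point amplitudes~\cite{Ema1,Ema2} and has been analyzed for arbitrary helicities~\cite{Jeong}. Amplitudes can also be assembled by matching residues~\cite{CLM,CM}. For shifts of few lines, Cheung, Shen and Trnka showed that five suffice in massless renormalizable theories and three in the unbroken SM~\cite{CST}. The work closest to ours is that of Franken and Schwinn~\cite{FS}, who treated broken gauge theories with five or more legs. They found that two or three lines suffice, except that amplitudes with longitudinal vector bosons or scalars may take up to five.

The two-line shift itself is available for any masses~\cite{BGKS,SW,BP}. It constructs amplitudes that contain a photon or gluon~\cite{Cheung,WZ}. For two massive legs, however, it works only for some spin states along an axis fixed by their momenta~\cite{SW,Boels,FS}. Schwinn and Weinzierl therefore used three lines for amplitudes of massive quarks alone~\cite{SW}. Wu and Zhu found that the two-line recursion fails for four massive vector bosons when one shift is applied to all spin states~\cite{WZ}.

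In the present paper we remove these limitations by combining shifts of \emph{different pairs} of legs. We take the neutrinos massless and all other fermions massive. The precise conventions are in Sec.~\ref{sec:tech}.

\medskip\noindent\textbf{Theorem.} \emph{Consider a SM tree amplitude with $n\ge4$ legs, of which $N$ have nonzero spin. The following statements hold for all of its spin states.}
\begin{enumerate}
\item[(a)] \emph{If some leg is massless, or if $N\ge4$, it is two-line constructible. At most seven shifts are needed, and together they involve at most four legs.}
\item[(b)] \emph{If $N\ge1$, it is three-line constructible.}
\item[(c)] \emph{If $N=0$ and $n\ge5$, it is four-line constructible and is not three-line constructible.}
\end{enumerate}

The main advance is part (a) for amplitudes with no massless leg. Its case with a photon or gluon is known~\cite{Cheung,WZ} and comes out of the same proof. Part (b) removes the remaining exceptions of Ref.~\cite{FS} that involve spin. Part (c) is elementary, and it shows that the exact number of lines for the SM as a whole is four.

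In Sec.~\ref{sec:tech}, we describe the shifts and the interpolation rule. We prove parts (a), (b) and (c) in Secs.~\ref{sec:two}, \ref{sec:three} and \ref{sec:four}. In Sec.~\ref{sec:examples}, we work through three processes, and in Sec.~\ref{sec:conclusions} we conclude. The large-$z$ estimates are derived in Apps.~\ref{app:gauge} and \ref{app:largez}.

\section{\label{sec:tech}Techniques for Shifting Massive Particles}

All momenta are incoming and $p_I=\sum_{i\in I}p_i$. We use the spinor conventions of Ref.~\cite{CFMP}. Tree amplitudes are rational, so it is enough to determine them at generic momenta. In particular, we assume that no internal line is on shell, that the poles produced by a shift are distinct, and that two or three independent sums of external momenta have a nonzero Gram determinant.

We make the usual reduction to distinguishable fermion lines. A SM tree amplitude is a signed sum over the ways of pairing its fermions with its antifermions. Each term is itself an amplitude, in the theory where every line has its own copy of the SM fermions. The terms are thus separately gauge invariant, and they factorize into terms of the same kind. The recursion is applied to each term, and from now on ``amplitude'' means one such term.

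For a massive leg of spin $s_i$, we contract all spin indices with an auxiliary doublet $\zeta_I$ and write
\begin{equation}
|\mathbf i\rangle=\zeta_I|\mathbf i^I\rangle\equiv|x_i\rangle,\qquad
|\mathbf i]=-\frac{p_i|x_i\rangle}{m_i},\qquad
\epsilon_i(x_i)=\frac{\sqrt2\,|\mathbf i\rangle[\mathbf i|}{m_i}.
\label{eq:x}
\end{equation}
The amplitude is then a homogeneous polynomial of degree $2s_i$ in the free two-component spinor $x_i$. Knowing this polynomial is the same as knowing all spin states. We call two spinors distinct if they are not proportional. A massless leg has a fixed helicity and no variable $x_i$.

A $k$-line shift is $\hat p_i=p_i+zr_i$ with at most $k$ nonzero $r_i$, preserving momentum conservation and the mass shells. The wavefunctions of the shifted legs are polynomial in $z$. The shifts we construct all have $r_i\cdot r_j=0$. If $\hat\M(z)\to0$ as $z\to\infty$, Cauchy's theorem and factorization give~\cite{BCFW,BGKS,FS}
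\begin{equation}
\hat\M(0)=\sum_{I,a}\frac{\hat\M_L(z_{I,a})\,\hat\M_R(z_{I,a})}{p_I^2-m_a^2}.
\label{eq:rec}
\end{equation}
Here $I$ runs over the channels that separate the shifted legs, $a$ runs over physical states, and $\hat p_I^2=m_a^2$ at $z=z_{I,a}$. Conventional phases are included in the state sum. We call an amplitude \emph{$k$-line constructible} if finitely many values obtained in this way from $k$-line shifts determine all of its spin states, linearly and with purely kinematic coefficients. As in Ref.~\cite{FS}, different spin states may use different shifts.

A two-line shift of the legs $i$ and $j$ has the form
\begin{equation}
\hat p_i=p_i+zq,\qquad \hat p_j=p_j-zq,\qquad q=|X\rangle[\tilde X|,
\label{eq:shift}
\end{equation}
where $q$ is one of the two null directions orthogonal to $p_i$ and $p_j$. If $i$ is massive, $q\cdot p_i=0$ gives $|\tilde X]\propto p_i|X\rangle$. Then $q\cdot p_j=0$ becomes the quadratic equation
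\begin{equation}
\langle X|p_ip_j|X\rangle=0.
\label{eq:roots}
\end{equation}

We call the state of a shifted leg with spin \emph{aligned} if its angle spinor is proportional to $|X\rangle$ and its square spinor to $|\tilde X]$. For a massive leg this means $x_i=X$. For a massless leg we impose only the condition on the spinor that carries the helicity, and it holds for exactly one of the two choices of $q$. Two massless legs can be aligned together when their helicities have opposite signs. An aligned fermion has $\slashed qu=0$, and an aligned vector boson has $\epsilon\propto q$. For a massive vector boson we also use the \emph{longitudinal} state $e$, which lies in the plane of $p_i$ and $p_j$ and is orthogonal to the boson's own momentum. All of these wavefunctions remain physical for every $z$, so we leave them unshifted.

In App.~\ref{app:largez} we prove that $\hat\M(z)\to0$ for the following pairs, whatever the number, type and spin of the other legs.
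\begin{enumerate}
\item[(A)] An aligned vector boson with an aligned vector boson or an aligned fermion.
\item[(B)] Two aligned fermions on different fermion lines.
\item[(C)] Two identical massive vector bosons, one aligned and one longitudinal.
\item[(D)] An aligned massless particle with a Higgs boson.
\end{enumerate}

Let $i$ and $j$ have spin, with $i$ massive, and let $S_{ij}=S_{ji}$ be the set of roots of Eq.~(\ref{eq:roots}) for which both legs can be aligned. It has two elements if $j$ is massive and one if $j$ is massless. For a pair of type (A) or (B), Eq.~(\ref{eq:rec}) supplies
\begin{equation}
\M\big|_{x_i=x_j=X},\qquad X\in S_{ij},
\label{eq:data}
\end{equation}
as a function of all the other spins. For massless $j$, the condition on $x_j$ is simply omitted.

The key fact is that different partners select different spin axes:
\begin{equation}
S_{ij}\cap S_{ik}=\emptyset\qquad\text{for massive $i$ and $j\ne k$}.
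\label{eq:disjoint}
\end{equation}
A common element would give a null vector orthogonal to $p_i$, $p_j$ and $p_k$. No such vector exists when their Gram determinant is nonzero.

This leads to the following \emph{interpolation rule}. Let $P$ be homogeneous of degree $d$ in $x_i$. Suppose that leg $i$ has $d+1$ partners $j$, that each partner is massless or has $P$ linear in $x_j$, and that $P$ vanishes at $x_i=x_j=X$ for every partner and every $X\in S_{ij}$. Then $P=0$.

To prove the rule, choose one $X_j\in S_{ij}$ for each partner and set $x_j=X_j$. What remains has degree $d$ in $x_i$ and has $d+1$ distinct zeros, so it vanishes. For a massive partner the two elements of $S_{ij}$ form a basis, and linearity then gives $P=0$.

\section{\label{sec:two}2-Line Shifts}

We now prove part (a). In each case we select at most four legs, and the spins of all other legs are spectators. We let $P$ be the difference of two polynomials of the correct degrees that agree on the values supplied by the recursion, and we show that $P=0$. The linear map from the amplitude to those values is then injective. Its left inverse depends only on the selected momenta.

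\subsection{\label{sec:massless}A massless particle and a Higgs boson}

A single shift of type (D) gives the whole amplitude, since neither shifted leg has a spin variable.

If there is a massless leg but no Higgs boson, then $N=n\ge4$. It therefore remains to treat $N\ge4$, which we do according to the number of fermion lines.

\subsection{\label{sec:ffff}$f\bar f f\bar f+\text{anything}$}

Take two fermion lines $(1,2)$ and $(3,4)$. If all four ends are neutrinos, shift the negative-helicity end of one line with the positive-helicity end of the other. This pair is of type (B) and gives the amplitude.

Otherwise, label the legs so that leg 1 is massive. The pairs $(1,3)$ and $(1,4)$ are of type (B), and the interpolation rule with $d=1$ gives $P=0$. At most four shifts are used.

The solution is explicit. When legs 3 and 4 are massive,
\begin{align}
\M(x_1,x_3,x_4)=\sum_{X\in S_{13}}\sum_{Y\in S_{14}}
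&\frac{\ab{X'x_3}}{\ab{X'X}}\,\frac{\ab{Y'x_4}}{\ab{Y'Y}}\nonumber\\
&\times\frac{\ab{Yx_1}\,\M(X,X,Y)-\ab{Xx_1}\,\M(Y,X,Y)}{\ab{YX}},
\label{eq:interp}
\end{align}
where a prime denotes the other element of the same set. The value $\M(X,X,Y)$ comes from a shift of $(1,3)$, and $\M(Y,X,Y)$ comes from a shift of $(1,4)$. If leg 3 or 4 is massless, its sum has one term and its ratio in the first line is replaced by 1.

\subsection{\label{sec:ffVV}$f\bar fVV+\text{bosons}$}

With exactly one fermion line $(1,2)$, there are at least two vector bosons. Call two of them 3 and 4.

Suppose that both are massless. If one of the fermions is massive, apply the interpolation rule to it, with $d=1$ and partners 3 and 4. Otherwise the fermions are a neutrino and an antineutrino. One of them has helicity opposite in sign to that of leg 3, and a single shift of type (A) suffices.

If leg 3 is massive and leg 4 is massless, apply the rule to leg 3, with $d=2$ and partners 1, 2 and 4.

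Suppose finally that both are massive. Choose $X\in S_{13}$ and $Y\in S_{23}$. The pairs $(1,3)$ and $(2,3)$ give two zeros in $x_3$, so
\begin{equation}
P\big|_{x_1=X,\,x_2=Y}=\ab{Xx_3}\ab{Yx_3}\,c_{XY}(x_4),
\end{equation}
where $c_{XY}$ is quadratic. By Eq.~(\ref{eq:disjoint}), the prefactor is nonzero on $S_{34}$. The pair $(3,4)$ therefore makes $c_{XY}$ vanish at both elements of $S_{34}$.

For a third zero, take one $T\in S_{14}$. If leg 1 is massless, the pair $(1,4)$ gives $c_{XY}(T)=0$ directly. If it is massive, write $T=\alpha X+\beta X'$, where $\alpha\beta\neq0$ by Eq.~(\ref{eq:disjoint}). Setting $x_1=x_4=T$ and $x_2=Y$ gives
\begin{equation}
\alpha\ab{Xx_3}\,c_{XY}(T)+\beta\ab{X'x_3}\,c_{X'Y}(T)=0
\end{equation}
for all $x_3$, so again $c_{XY}(T)=0$. Since $T\notin S_{34}$, every $c_{XY}$ has three distinct zeros and vanishes. Hence $P=0$. At most $2+2+2+1=7$ shifts are used.

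\subsection{\label{sec:VVVV}$VVVV+\text{bosons}$}

With no fermions there are at least four vector bosons. If none is massive, Subsec.~\ref{sec:massless} lets us assume that there is no Higgs boson either. The amplitude then vanishes unless it is a pure gluon amplitude containing both helicities, in which case one shift of type (A) gives it.

Otherwise, select four vector bosons of which $k\le3$ are massless. If $k=3$, apply the interpolation rule to the massive one with $d=2$.

If $k=1$ or $2$, pair each massive leg $i$ with each massless leg $j$. This shows that $P$ is divisible by $\ab{Xx_i}$ for $X\in S_{ij}$. Divide by all of these factors. The quotient has degree $2-k$ in each massive leg. By Eq.~(\ref{eq:disjoint}), it still vanishes at $x_i=x_l=X\in S_{il}$ for two massive legs $i$ and $l$. For $k=2$ the quotient is a constant, and one such condition makes it zero. For $k=1$ it is linear in three legs, and the interpolation rule with $d=1$ makes it zero. These cases use five and seven shifts, respectively.

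If $k=0$, two of the four bosons are identical, because the only species are $W^+$, $W^-$ and $Z$. Call them 1 and 2, and let $S_{12}=\{X,X'\}$. Differentiating $\epsilon_i(x)^2=0=p_i\cdot\epsilon_i(x)$ shows that the first derivatives of $\epsilon_i$ at $x=X$ are orthogonal to $q$ and $p_i$. They are therefore combinations of $q$ and $e$. Types (A) and (C) then imply that $P$ and its first derivatives in $x_1$ and $x_2$ vanish at $x_1=x_2=X$. The same holds at $X'$.

Expand $P$ in the monomials $\ab{Xx_1}^a\ab{X'x_1}^{2-a}\ab{Xx_2}^b\ab{X'x_2}^{2-b}$. The conditions at $X$ remove those with $a+b\le1$, and the conditions at $X'$ remove those with $a+b\ge3$. This leaves
\begin{equation}
P=\sum_{a=0}^2c_a(x_3)\,\big(\ab{Xx_1}\ab{X'x_2}\big)^a\big(\ab{X'x_1}\ab{Xx_2}\big)^{2-a}.
\end{equation}
Now set $x_1=x_3=Y\in S_{13}$. The brackets $\ab{XY}$ and $\ab{X'Y}$ are nonzero and the three monomials in $x_2$ are independent, so $c_a(Y)=0$ for every $a$. The same argument applies to $Y\in S_{23}$. Both elements of $S_{13}$ and one of $S_{23}$ give each quadratic $c_a$ three distinct zeros. Hence $P=0$ after five shifts. This completes the proof of part (a).

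\section{\label{sec:three}3-Line Shifts}

The amplitudes with spin that are not covered by part (a) have only massive legs and $1\le N\le3$. We shift all legs with spin, together with enough Higgs bosons to make three, and label them 1, 2 and 3. Every unshifted leg is then a Higgs boson.

We use the massive form~\cite{SW,FS} of Risager's shift~\cite{Risager}. Choose generic spinors with $\ab{XY}=1$, and define $|X_i]=-p_i|X\rangle/m_i$ and $|Y_i]=-p_i|Y\rangle/m_i$. Let
\begin{equation}
r_i=c_i|X\rangle[X_i|,\qquad c_1=[X_2X_3],\quad c_2=[X_3X_1],\quad c_3=[X_1X_2].
\label{eq:three}
\end{equation}
Each $r_i$ is orthogonal to $p_i$, and the Schouten identity gives $\sum_ir_i=0$. We hold the square spinors fixed and define the angle spinors by $|\hat{\mathbf i}\rangle=-\hat p_i|\mathbf i]/m_i$.

Write $x_i=\alpha_iX+\beta_iY$. To the coefficient of $\prod_i\alpha_i^{s_i+\lambda_i}\beta_i^{s_i-\lambda_i}$ in the amplitude we assign the weight $H=\sum_i\lambda_i$. In App.~\ref{app:largez} we show that this coefficient is $O(z^{-H/2})$. The recursion thus supplies every coefficient with $H>0$, for any generic $X$.

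As before, let $P$ be the difference of two polynomials that agree on these values. Let $\mathrm{SL}(2,\mathbb C)$ act simultaneously on the $x_i$ at fixed momenta, and decompose $P$ into irreducible pieces. A piece of spin $J\le3$ is a binary form of degree $2J$. Its value at $X$ is a linear combination of the coefficients of weight $H=J$. If $J>0$, it therefore vanishes at each $X$ that we use, and seven choices of $X$ make it zero. So $P$ is invariant, which means that it is a polynomial in the brackets $\ab{x_ix_j}$. Its degrees allow at most one monomial,
\begin{equation}
P=C\,\ab{\mathbf{12}}^{s_1+s_2-s_3}\ab{\mathbf{23}}^{s_2+s_3-s_1}\ab{\mathbf{31}}^{s_3+s_1-s_2},
\label{eq:angle}
\end{equation}
with $C=0$ if an exponent is negative.

We repeat the construction with angle and square spinors exchanged. The large-$z$ estimate is the same, so also
\begin{equation}
P=\tilde C\,[\mathbf{12}]^{s_1+s_2-s_3}[\mathbf{23}]^{s_2+s_3-s_1}[\mathbf{31}]^{s_3+s_1-s_2}.
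\label{eq:square}
\end{equation}
Now set every $x_i$ equal to one generic $X$. Since $N\ge1$, some exponent is positive and Eq.~(\ref{eq:angle}) vanishes. The brackets in Eq.~(\ref{eq:square}) are proportional to $\langle X|p_ip_j|X\rangle$ and do not vanish. Hence $\tilde C=0$ and $P=0$, which proves part (b).

\section{\label{sec:four}4-Line Shift}

When $N=0$ all legs are Higgs bosons. No SM vertex has exactly one field other than $h$, so the diagrams contain only the $h^3$ and $h^4$ vertices. Each diagram is a nonzero constant times a product of scalar propagators.

Shift four legs by $r_i=c_i|X\rangle[X_i|$ with $\sum_ic_i[X_i|=0$. Any two of the $c_i$ can be chosen freely. A channel that separates the shifted legs has a side $I$ containing at most two of them. The coefficient of $z$ in $\hat p_I^2$ is proportional to $\sum_{i\in I}c_i\langle X|p_Ip_i|X\rangle/m_i$, which is nonzero for generic $X$ and $c_i$. For $n\ge5$ every diagram contains such a channel, because otherwise the four legs would meet at a vertex with five or more lines. Thus $\hat\M=O(1/z)$.

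Now consider any shift confined to the legs 1, 2 and 3. Each diagram either tends to zero or is independent of $z$. Some diagrams are independent of $z$, namely those in which these three legs meet at an $h^4$ vertex. The limit $\hat\M(\infty)$ is therefore the sum of a nonempty set of unshifted diagrams.

Distinct diagrams are linearly independent functions, as we see by induction on $n$. The residue of a linear relation in any channel is a relation among products of two smaller diagrams, whose kinematics can be varied independently. All diagrams containing that channel thus have coefficient zero, and at most one diagram has no channel at all. It follows that none of the finitely many possible sums vanishes at generic momenta. Hence $\hat\M(\infty)\ne0$, which proves part (c).

\section{\label{sec:examples}Decays and Scattering}

\subsection{$t\to bq\bar q$}

Label the legs as in Ref.~\cite{CFMP}, with fermion lines $(1,2)$ and $(3,4)$ and masses $m_t$, $m_b$, $m_u$ and $m_d$. It is shown there that, for an on-shell $W$ boson, the product of the two vertices equals $g_{Wff}^2\mathcal N/(2M_W^2)$, where
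\begin{equation}
\mathcal N=2M_W^2[\mathbf{23}]\ab{\mathbf{14}}
+\big(m_b\ab{\mathbf{12}}-m_t[\mathbf{12}]\big)\big(m_u\ab{\mathbf{34}}-m_d[\mathbf{34}]\big).
\end{equation}
Each of the four shifts in Eq.~(\ref{eq:interp}) meets only this pole. Aligned spinors do not depend on $z$, so each residue is $\mathcal N$ evaluated on unshifted spinors. Interpolation returns the same polynomial, and
\begin{equation}
\M=\frac{g_{Wff}^2\,\mathcal N}{2M_W^2\big((p_1+p_2)^2-M_W^2\big)}
\end{equation}
for all sixteen spin states. This is the formula whose square was checked against Feynman diagrams in Ref.~\cite{CFMP}.

The same reasoning explains the rule observed in that paper. Consider a candidate for an amplitude with two or more fermion lines. Suppose that it has the correct poles and residues, and that its numerators contain only masses and products of external spinors. Suppose also that, for each pair shifted in Subsec.~\ref{sec:ffff}, every term has a propagator separating that pair. The numerators are constant under these shifts, so the candidate vanishes at infinity and obeys Eq.~(\ref{eq:rec}). It therefore equals the amplitude.

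\subsection{$h\to\nu\bar\nu\nu\bar\nu\nu\bar\nu$}

Let the Higgs boson be leg 1 and let the fermion lines be $(2,3)$, $(4,5)$ and $(6,7)$, with negative helicity on the even legs. One shift of type (D) is enough:
\begin{equation}
|\hat2]=|2]+z|\tilde X],\qquad \hat p_1=p_1-z|2\rangle[\tilde X|,\qquad |\tilde X]=p_1|2\rangle.
\end{equation}
Equation~(\ref{eq:rec}) gives the amplitude as a sum over nine channels. There is a $Z$ boson in $\{2,3\}$, $\{2,3,4,5\}$ and $\{2,3,6,7\}$. There is a neutrino in $\{2,4,5\}$, $\{2,6,7\}$ and $\{2,3,j\}$ for $j=4,\dots,7$. Momenta may remain in the numerators, and they are evaluated at the corresponding pole.

For comparison, the Fierz identity reduces the twelve Feynman diagrams, up to an overall phase, to
\begin{equation}
\M=\sum_{\text{perms}}\frac{g_{hZZ}\,g_{Z\nu\nu}^4M_Z}{D_{45}D_{67}D_{2367}}
\left(\frac{\ab{26}[53]\langle4|p_2+p_6|7]}{p_{267}^2}
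-\frac{\ab{24}[73]\langle6|p_3+p_7|5]}{p_{367}^2}\right).
\end{equation}
Here $D_I=p_I^2-M_Z^2$, the couplings are those of Ref.~\cite{CFMP}, and the sum is over the six permutations of the three lines. The $p^\mu p^\nu$ part of the propagator carrying $p_{2367}$ cancels between the two terms.

Only $|2]$ moves in this expression. A numerator grows like $z$ only if it contains $p_2$, and in that case at least two of its denominators also grow. Every other term has at least one growing denominator. So $\hat\M=O(1/z)$, in agreement with (D).

\subsection{$W^+W^+\to W^+W^+$}

By Subsec.~\ref{sec:VVVV}, five two-line shifts give all 81 spin states of this process from three-point amplitudes. Condition (C) requires a cancellation among diagrams, which we can check directly.

Let legs 1 and 2 be $W^+$ bosons and legs 3 and 4 be $W^-$ bosons. In unitary gauge, photon and $Z$ exchange together with the contact vertex are proportional to
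\begin{equation}
\sum_{a=\gamma,Z}g_{WWa}^2\left[\frac{V_{13}\cdot V_{24}}{p_{13}^2-m_a^2}
+(\epsilon_1\cdot\epsilon_2)(\epsilon_3\cdot\epsilon_4)-(\epsilon_1\cdot\epsilon_4)(\epsilon_2\cdot\epsilon_3)\right]+(3\leftrightarrow4),
\end{equation}
where $V_{ij}=(\epsilon_i\cdot\epsilon_j)(p_i-p_j)+2(\epsilon_i\cdot p_j)\epsilon_j-2(\epsilon_j\cdot p_i)\epsilon_i$. Shift legs 1 and 2 with $\epsilon_1=q$ and $\epsilon_2=e$. As $z\to\infty$, the square bracket tends to
\begin{equation}
(q\cdot\epsilon_4)(e\cdot\epsilon_3)-(q\cdot\epsilon_3)(e\cdot\epsilon_4)
+2(q\cdot\epsilon_3)(q\cdot\epsilon_4)\frac{e\cdot p_1}{q\cdot p_3}.
\end{equation}
Since $q\cdot p_4=-q\cdot p_3$, this is odd under $3\leftrightarrow4$ and cancels in the sum. Higgs exchange has a constant numerator and falls like $1/z$. The shifted amplitude therefore vanishes at infinity, as (C) states.

\section{\label{sec:conclusions}Summary and Conclusions}

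In Sec.~\ref{sec:two}, we proved that two-line shifts construct every SM tree amplitude with a massless leg or at least four legs with spin. Two is the smallest possible number, since one momentum cannot be shifted alone. Each shift is used only for the states in which it has no boundary term, and Eq.~(\ref{eq:disjoint}) makes those states complete when several pairs are combined. The proof also applies to QED and QCD with massive fermions. There every leg has spin, so two-line shifts suffice at each step down to three points, and the three-line shift of Ref.~\cite{SW} is not needed.

In Sec.~\ref{sec:three}, we treated the remaining amplitudes with spin using three lines. These consist of massive $f\bar f$, $VV$, $Vf\bar f'$ or $W^+W^-Z$ together with Higgs bosons. In Sec.~\ref{sec:four}, we showed that amplitudes of five or more Higgs bosons need exactly four lines. Both classes can occur as subamplitudes of an amplitude covered by part (a). Induction on $n$ then gives every SM tree amplitude from the three-point amplitudes and the four-Higgs amplitude. In Sec.~\ref{sec:examples}, we justified the momentum-free rule of Ref.~\cite{CFMP} and gave a shift for the decay left open there.

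Two questions remain. We have not shown that three lines are necessary for the amplitudes of Sec.~\ref{sec:three}. We have also not studied speed or numerical stability. Denominators such as $\ab{YX}$ in Eq.~(\ref{eq:interp}) cancel in the sum, but they become small near the zeros of a Gram determinant, and a numerical implementation would have to control them.

\appendix

\section{\label{app:gauge}Gauge Freedom of the Currents}

We work in the 't~Hooft--Feynman gauge and organize the diagrams into Berends--Giele currents~\cite{BG} directed toward one chosen leg, called the root. The wavefunction of a vector boson has a vector component and, if the boson is massive, a Goldstone component. A \emph{pure-gauge} wavefunction of momentum $k$ is a multiple of $(k^\mu,\kappa)$, where the constant $\kappa$ is proportional to the mass.

We need the following fact. \emph{If no internal line is on shell, the amplitude does not change when pure-gauge terms are added to external wavefunctions, or to any current before it is used to build larger currents.} For external legs this is the identity behind the equivalence theorem~\cite{CG}. We include a proof using the nilpotent expansion of Ref.~\cite{RS}.

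Collect all fields, measured from the vacuum, in $\Phi$. Write the field equations of the gauge-invariant Lagrangian as
\begin{equation}
E(\Phi)=K\Phi+J(\Phi)=0,
\end{equation}
where $J$ is at least quadratic. Let $R$ be the linearized gauge transformation, whose image consists of the pure-gauge wavefunctions. At a momentum that is off every mass shell, the kernel of $K$ is the image of $R$.

Give each leg other than the root a variable $\theta_i$ with $\theta_i^2=0$, anticommuting for fermions. Expand $\Phi=\sum_I\Phi_I\theta_Ie^{-ip_I\cdot x}$, where $\theta_I=\prod_{i\in I}\theta_i$ and the one-leg terms are the external wavefunctions. Let $L$ be the set of all these legs. We solve
\begin{equation}
E_I=K\Phi_I+J_I=0,\qquad I\subsetneq L,
\label{eq:BG}
\end{equation}
in order of increasing size of $I$. The source $J_I$ depends only on smaller sets.

The Noether identity expresses $R^TE$ as a sum of products of $\Phi$ and $E$. If Eq.~(\ref{eq:BG}) holds for all proper subsets of $I$, it gives $R^TJ_I=0$. The Feynman-gauge current solves $(K-F^TF)\Phi_I=-J_I$, where $F\Phi$ is the gauge-fixing function. Applying $R^T$ gives $(FR)^TF\Phi_I=0$. For each gauge boson $a$, the operator $FR$ is proportional to $p_I^2-m_a^2\neq0$. Hence $F\Phi_I=0$, and the current solves Eq.~(\ref{eq:BG}). It still does after a pure-gauge term is added. The amplitude is $w\cdot J_L=w\cdot E_L$, where the root wavefunction $w$ obeys $wK=0$.

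Take two solutions whose one-leg terms agree up to pure-gauge terms. At a smallest set $I$ where they differ, the difference is $R\omega_I$ for some $\omega_I$. The gauge transformation with parameter $\omega_I\theta_Ie^{-ip_I\cdot x}$ removes this difference and otherwise affects only larger sets. By repeating this step, we see that the solutions are gauge equivalent on all proper subsets of $L$.

Under these transformations, $E$ changes by a product of the parameter and $E$. This product is zero, because the only nonzero component of $E$ is $E_L$, which already contains every $\theta_i$. The two solutions therefore give the same amplitude. Finally, $R^TJ_L=0$ shows that a pure-gauge term can also be added to $w$.

\section{\label{app:largez}Large-$z$ Behavior}

We combine the background-field argument of Refs.~\cite{AK,Cheung} with power counting on the skeleton diagrams of Refs.~\cite{CST,FS}. Related bounds for massive vector bosons appear in Refs.~\cite{Boels,FS,WZ}.

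The \emph{skeleton} of a diagram is the subtree that connects the shifted legs. The rest of the diagram consists of $b\ge1$ currents attached to the vertices of the skeleton. These currents do not depend on $z$. At generic momenta, every propagator denominator in the skeleton is linear in $z$ with nonzero slope.

Put $z=t^2$. Below we apply a complex Lorentz transformation, which leaves each diagram unchanged, after which all momenta are $O(t)$. A skeleton propagator is then $O(t^{-2})$ for a boson and $O(t^{-1})$ for a fermion. By renormalizability, a vertex with $B$ bosons and $F$ fermions is $O(t^{4-B-3F/2})$.

Suppose that a shifted wavefunction, or a component of an attached current, is $O(t^\gamma)$ in this frame. Assign it the number $\delta=1-\gamma$ if it is bosonic and $\delta=3/2-\gamma$ if it is fermionic. Each internal line of the skeleton contributes $t^{-4}$ when we include its share of the two vertices it joins. A tree has one more vertex than it has internal lines, so the diagram is
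\begin{equation}
O\big(t^{\,4-\sum\delta}\big),
\label{eq:count}
\end{equation}
where the sum is over the shifted legs and the $b$ currents.

\subsection{Two lines}

Let $q'$ be the other null direction orthogonal to $p_i$ and $p_j$. We use the transformation $q\to q/t$, $q'\to tq'$ that fixes the plane of $p_i$ and $p_j$. All momenta, including $zq$, are then $O(t)$. A general Dirac spinor is $O(t^{1/2})$, and one annihilated by $\slashed q$ is $O(t^{-1/2})$.

A Higgs boson and a longitudinal state $e$ are unchanged, so they have $\delta=1$. An aligned fermion has $\delta=2$. For an aligned vector boson with momentum $\hat p=p\pm zq$, App.~\ref{app:gauge} allows the replacement
\begin{equation}
(q,0)\ \to\ (q,0)\mp\frac1z(\hat p,\kappa)=\mp\frac1z(p,\kappa).
\end{equation}
This is $O(t^{-2})$, so $\delta=3$. In every case $\delta=1+2\lambda$, where $\lambda$ is the spin for an aligned leg and zero otherwise. Let $H=\lambda_i+\lambda_j$.

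Take $j$ as the root, and let $U$ be the set of unshifted legs. For a nonempty proper subset $I$ of $U$ we have $q\cdot p_I\ne0$. By App.~\ref{app:gauge}, we can then arrange successively that the vector component of each such current obeys $q\cdot A_I=0$. It has no part along $q'$, so it is $O(1)$ and has $\delta=1$. Scalar components are $O(1)$ and fermionic components are $O(t^{1/2})$, so they also have $\delta=1$.

The only exception is the vector component of the current of all of $U$. It cannot be treated in this way because $q\cdot p_U=0$, and it has $\delta=0$. This current occurs only for $b=1$, when the skeleton is a single cubic vertex. Equation~(\ref{eq:count}) gives
\begin{equation}
\begin{array}{ll}
O(z^{-H}) & \text{if } b\ge2,\\
O(z^{1/2-H})\quad & \text{if $b=1$ and a scalar or fermion is attached},\\
O(z^{1-H}) & \text{if $b=1$ and a vector is attached}.
\end{array}
\label{eq:bounds}
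\end{equation}

We apply this to the four types of pair. For (A), $H\ge3/2$ and all three contributions vanish at infinity.

For (B), $H=1$. No vertex joins two different fermion lines, so $b\ge2$.

For (C), $H=1$, and we must exclude only the last line of Eq.~(\ref{eq:bounds}). Charge conservation forbids any cubic vertex for $W^\pm W^\pm$ or their Goldstone partners. For $ZZ$, the SM has no vertex $ZZV$, $ZG^0V$ or $G^0G^0V$ with $V$ a vector field.

For (D), $H\ge1/2$. No cubic vertex contains $h$ together with a photon, gluon or neutrino, so $b\ge2$. Thus $\hat\M(z)\to0$ in all four cases.

\subsection{Three lines}

For the shift in Eq.~(\ref{eq:three}), a skeleton propagator has a side $I$ that contains exactly one shifted leg $i$. Its slope is proportional to $c_i\langle X|p_Ip_i|X\rangle$, which is nonzero for generic $X$. We use the transformation $|X\rangle\to|X\rangle/t$, $|Y\rangle\to t|Y\rangle$ that leaves square spinors fixed. All momenta are again $O(t)$.

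The two basis states of leg $i$ have the spinors $(|X\rangle,|X_i])$ and $(|\hat Y_i\rangle,|Y_i])$, where
\begin{equation}
|\hat Y_i\rangle=|Y\rangle-\frac{zc_i[X_iY_i]}{m_i}|X\rangle
\end{equation}
is $O(t)$ in the new frame. A fermion with $\lambda=+1/2$ is therefore $O(1)$, and one with $\lambda=-1/2$ is $O(t)$.

Up to constants, the vector polarizations with $\lambda=+1$, $0$ and $-1$ are
\begin{equation}
|X\rangle[X_i|,\qquad |\hat Y_i\rangle[X_i|+|X\rangle[Y_i|,\qquad |\hat Y_i\rangle[Y_i|.
\end{equation}
The first is $O(1/t)$ and the last is $O(t)$. The shifted momentum is
\begin{equation}
\hat p_i=\frac{m_i}{[Y_iX_i]}\Big(|\hat Y_i\rangle[X_i|-|X\rangle[Y_i|\Big).
\end{equation}
Subtracting a constant multiple of $(\hat p_i,\kappa)$ thus turns the middle polarization into $2|X\rangle[Y_i|$ together with a constant Goldstone component, which is $O(1)$. Every shifted leg now has $\delta=1+\lambda_i$.

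In Sec.~\ref{sec:three} the unshifted legs are Higgs bosons. Their currents have only a Higgs component, since no vertex has exactly one other field. Each has $\delta=1$, and Eq.~(\ref{eq:count}) gives $O(t^{1-H-b})$. Since $b\ge1$, the shifted coefficient is $O(z^{-H/2})$, as claimed.

\begin{thebibliography}{99}

\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, ``Direct proof of tree-level recursion relation in Yang-Mills theory,'' Phys.\ Rev.\ Lett.\ {\bf 94}, 181602 (2005) [hep-th/0501052].

\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, ``Scattering amplitudes for all masses and spins,'' JHEP {\bf 11}, 070 (2021) [arXiv:1709.04891].

\bibitem{CF} N.~Christensen and B.~Field, ``Constructive standard model,'' Phys.\ Rev.\ D {\bf 98}, 016014 (2018) [arXiv:1802.00448].

\bibitem{CFMP} N.~Christensen, B.~Field, A.~Moore and S.~Pinto, ``Two-, three-, and four-body decays in the constructive standard model,'' Phys.\ Rev.\ D {\bf 101}, 065019 (2020) [arXiv:1909.09164].

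\bibitem{CEK} T.~Cohen, H.~Elvang and M.~Kiermaier, ``On-shell constructibility of tree amplitudes in general field theories,'' JHEP {\bf 04}, 053 (2011) [arXiv:1010.0257].

\bibitem{Ema1} Y.~Ema, T.~Gao, W.~Ke, Z.~Liu, K.-F.~Lyu and I.~Mahbub, ``Momentum shift and on-shell constructible massive amplitudes,'' Phys.\ Rev.\ D {\bf 110}, 105003 (2024) [arXiv:2403.15538].

\bibitem{Ema2} Y.~Ema, T.~Gao, W.~Ke, Z.~Liu, K.-F.~Lyu and I.~Mahbub, ``Momentum shift and on-shell recursion relation for electroweak theory,'' arXiv:2407.14587.

\bibitem{Jeong} J.~Jeong, ``Helicity-resolved constructibility from unified Ward identities,'' arXiv:2609.35976.

\bibitem{CLM} Z.-E.~Chen, Z.~Liu and I.~Mahbub, ``Spurious-pole-free amplitude reconstruction from factorization,'' arXiv:2612.19253.

\bibitem{CM} N.~Christensen and N.~Majestic, ``Constructive tree-level amplitudes in massive QED,'' arXiv:2612.19256.

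\bibitem{CST} C.~Cheung, C.-H.~Shen and J.~Trnka, ``Simple recursion relations for general field theories,'' JHEP {\bf 06}, 118 (2015) [arXiv:1502.05057].

\bibitem{FS} R.~Franken and C.~Schwinn, ``On-shell constructibility of Born amplitudes in spontaneously broken gauge theories,'' JHEP {\bf 02}, 073 (2020) [arXiv:1910.13407].

\bibitem{BGKS} S.~D.~Badger, E.~W.~N.~Glover, V.~V.~Khoze and P.~Svr\v{c}ek, ``Recursion relations for gauge theory amplitudes with massive particles,'' JHEP {\bf 07}, 025 (2005) [hep-th/0504159].

\bibitem{SW} C.~Schwinn and S.~Weinzierl, ``On-shell recursion relations for all Born QCD amplitudes,'' JHEP {\bf 04}, 072 (2007) [hep-ph/0703021].

\bibitem{BP} J.~L.~Bourjaily and M.~Plesser, ``Covariant BCFW for all masses,'' arXiv:2610.10686.

\bibitem{Cheung} C.~Cheung, ``On-shell recursion relations for generic theories,'' JHEP {\bf 03}, 098 (2010) [arXiv:0808.0504].

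\bibitem{WZ} C.~Wu and S.-H.~Zhu, ``Massive on-shell recursion relations for $n$-point amplitudes,'' JHEP {\bf 06}, 117 (2022) [arXiv:2112.12312].

\bibitem{Boels} R.~H.~Boels, ``No triangles on the moduli space of maximally supersymmetric gauge theory,'' JHEP {\bf 05}, 046 (2010) [arXiv:1003.2989].

\bibitem{Risager} K.~Risager, ``A direct proof of the CSW rules,'' JHEP {\bf 12}, 003 (2005) [hep-th/0508206].

\bibitem{BG} F.~A.~Berends and W.~T.~Giele, ``Recursive calculations for processes with $n$ gluons,'' Nucl.\ Phys.\ B {\bf 306}, 759 (1988).

\bibitem{CG} M.~S.~Chanowitz and M.~K.~Gaillard, ``The TeV physics of strongly interacting $W$'s and $Z$'s,'' Nucl.\ Phys.\ B {\bf 261}, 379 (1985).

\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, ``On amplitudes in self-dual sector of Yang-Mills theory,'' Phys.\ Lett.\ B {\bf 399}, 135 (1997) [hep-th/9611101].

\bibitem{AK} N.~Arkani-Hamed and J.~Kaplan, ``On tree amplitudes in gauge theory and gravity,'' JHEP {\bf 04}, 076 (2008) [arXiv:0801.2385].

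\end{thebibliography}
\end{document}
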